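# Vanishing of the Hochschild cohomology of uniform Roe algebras and Roe algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorentz and Willett proved that every derivation of the uniform Roe algebra of a bounded geometry metric space is inner, and asked whether the higher Hochschild cohomology groups also vanish. We prove that they do, in every degree and for every metric space. The same holds for quasi-local algebras and, in degrees at least two, for Roe algebras. In degree one, we extend the theorem to every C\*-algebra between $\ell^\infty(X)$ and $\mathcal B(\ell^2(X))$.

## 1. Introduction

### Notation

Let $X$ be a nonempty set. Write $\mathcal B=\mathcal B(\ell^2(X))$, let $\mathcal K$ be the compact operators, and let $D=\ell^\infty(X)$ be the diagonal operators. For $S\subseteq X$, let $p_S$ be the projection onto $\ell^2(S)$, and put $p_x=p_{\{x\}}$.

Given a pseudo-metric $d:X\times X\to[0,\infty)$, let $V_r$ be the space of operators $b$ with $p_xbp_y=0$ whenever $d(x,y)>r$. Put
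$$
\rho_r(b)=\operatorname{dist}(b,V_r),\qquad
\sigma_r(b)=\sup\{\|p_Sbp_{S'}\| : d(x,y)>r\text{ for all }x\in S,\ y\in S'\}.
$$
The *uniform Roe algebra* and the *quasi-local algebra* are
$$
C_u^*(X)=\{b:\rho_r(b)\to0\},\qquad C^*_{ql}(X)=\{b:\sigma_r(b)\to0\},
$$
with limits as $r\to\infty$. Both are C\*-algebras containing $D$ and $\mathcal K$. They differ in general [14].

For a C\*-algebra $A$ and a Banach $A$-bimodule $M$, let $C^n(A,M)$ be the space of bounded $n$-linear maps $A^n\to M$, with $C^0(A,M)=M$. The coboundary on $C^n$ is $\partial=\sum_{j=0}^{n+1}(-1)^j\partial_j$, where
$$
(\partial_j\varphi)(a_1,\dots,a_{n+1})=
\begin{cases}
a_1\varphi(a_2,\dots,a_{n+1}),&j=0,\\
\varphi(a_1,\dots,a_ja_{j+1},\dots,a_{n+1}),&1\le j\le n,\\
\varphi(a_1,\dots,a_n)a_{n+1},&j=n+1.
\end{cases}
$$
Its cohomology is $H^n(A,M)$. Completely bounded cochains give $H^n_{cb}(A,M)$.

### Previous results

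The following results concern $A=C^*_u(X)$ with $X$ a metric space of bounded geometry.

* Lorentz and Willett [10] proved that $H^1(A,A)=0$. They asked whether all the higher groups vanish, already for nuclear $A$.
* Lorentz [9] proved that $H^n(A,A)=0$ *provided* every class has a weakly continuous representative. He also showed that vanishing in all degrees would imply vanishing of the ultraweak–weak\* continuous cohomology.
* Manuilov [11] computed $H^1$ with coefficients in uniform Roe bimodules.

To my knowledge, the question of Lorentz and Willett has remained open in every degree $n\ge2$. The recent preprint [13] announces the corresponding vanishing theorem for von Neumann algebras. It does not apply here, where the difficulty is to keep a primitive inside an algebra that is not weakly closed, and we do not use it.

### New results

**Theorem A.** *Let $X$ be any pseudo-metric space, and let $A$ be $C_u^*(X)$ or $C^*_{ql}(X)$. Then*
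$$
H^n(A,A)=0=H^n_{cb}(A,A)\qquad\text{for all }n\ge1.
$$
*More precisely, there are linear maps $\kappa_n:C^n(A,A)\to C^{n-1}(A,A)$, $n\geq 1$, with*
$$
\partial\kappa_n+\kappa_{n+1}\partial=\mathrm{id},\qquad
\|\kappa_n\varphi\|\le(n+1)\|\varphi\|,\qquad
\|\kappa_n\varphi\|_{cb}\le(n+1)\|\varphi\|_{cb}.
$$

This answers the question of Lorentz and Willett. It assumes no bounded geometry, countability or nuclearity, and no weak continuity of cochains.

**Theorem B.** *Let $J=C^*(Z)$ be the Roe algebra of a metric space $Z$ whose balls are finite. Then $H^n(J,J)=0$ for all $n\ge2$, and every derivation of $J$ is implemented by a multiplier of $J$.*

**Theorem C.** *Let $X$ be any set. Every derivation of a C\*-algebra $A$ with $\ell^\infty(X)\subseteq A\subseteq\mathcal B(\ell^2(X))$ is inner.*

Theorem C covers the uniform Roe and quasi-local algebras of arbitrary coarse spaces, as well as the intermediate algebras of [1]. For non-metrizable coarse spaces we make no claim in degrees $n\ge2$.

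Section 7 deduces from Theorem A that the multiplication of a uniform Roe algebra is rigid, with constants independent of $X$.

### Method

As in [9, 10], we average cochains over the diagonal, following [7, 17]. In those papers the averages are controlled by an equi-approximability lemma of Braga and Farah [2] and its multilinear version [9]. These apply to weakly continuous maps, which is the source of the hypothesis in Lorentz's theorem.

We use two observations. First, Phillips' lemma gives equi-approximability on the unit ball of $c_0(X)$ for *every* bounded multilinear map from $\ell^\infty(X)$ into the algebra. Second, the averaging homotopy can be written using only $c_0(X)$, and it remains valid for cochains that are not weakly continuous. Theorem C has an independent proof from the paving theorem of Marcus, Spielman and Srivastava [12].

## 2. Diagonal sums

A sum of operators over $X$ means the limit of the finite partial sums in the weak operator topology (WOT). A multiple sum $\sum_{x_1,\dots,x_k}$ always means the **iterated** sum $\sum_{x_1}\cdots\sum_{x_k}$, with the last index summed first. Let $U$ be the closed unit ball of $c_0(X)$.

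**Lemma 2.1.** *Let $H$ be a Hilbert space and let $T:c_0(X)^{2k}\to\mathcal B(H)$ be bounded and multilinear. Then*
$$
\Delta T:=\sum_{x_1,\dots,x_k}T(p_{x_1},p_{x_1},\dots,p_{x_k},p_{x_k})
$$
*exists and lies in the WOT-closed convex hull of $T(U^{2k})$. In particular, $\|\Delta T\|\le\|T\|$.*

*Proof.* Let $k=1$. For finite $F\subseteq X$ and scalars $|\lambda_x|\le1$,
$$
\sum_{x\in F}\lambda_xT(p_x,p_x)=2^{-|F|}\sum_{\epsilon\in\{\pm1\}^F}T\Big(\sum_{x\in F}\lambda_x\epsilon_xp_x,\ \sum_{x\in F}\epsilon_xp_x\Big).
$$
Hence $\sum_x|\langle T(p_x,p_x)\xi,\eta\rangle|\le\|T\|\|\xi\|\|\eta\|$, so the sum converges. Taking $\lambda_x=1$ shows that its partial sums lie in the convex hull of $T(U^2)$.

For $k>1$, apply this case to the bilinear map $(f,g)\mapsto\Delta(T(f,g,\cdot,\dots,\cdot))$ and use induction. ∎

The operation $\Delta$ is linear and commutes with left and right multiplication by fixed operators.

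**Phillips' lemma** ([15]; see [4, Chapter VII]). *If a sequence $(\mu_r)$ in $\ell^\infty(X)^*$ converges weak\* to zero, then $\sum_x|\mu_r(p_x)|\to0$.*

This is usually stated for countable $X$. The general case follows by restricting to the countable set of points $x$ at which some $\mu_r(p_x)$ is nonzero.

**Lemma 2.2.** *Let $(\gamma_r)_{r\in\mathbb N}$ be seminorms on $\mathcal B$ dominated by the operator norm. Let $T:D^k\to\mathcal B$ be bounded and multilinear, and suppose that $\gamma_r(T(f_1,\dots,f_k))\to0$ for all $f_1,\dots,f_k\in D$. Then the convergence is uniform on $U^k$.*

*Proof.* We first show that a sequence $(N_r)$ of continuous seminorms on $D$ that tends to zero pointwise does so uniformly on $U$. Choose $f_r\in U$ with $N_r(f_r)\ge\frac12\sup_UN_r$. By Hahn–Banach there are $\mu_r\in D^*$ with $|\mu_r|\le N_r$ and $\mu_r(f_r)=N_r(f_r)$. Then $\mu_r\to0$ weak\*, so Phillips' lemma gives
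$$
\sup_UN_r\le2\mu_r(f_r)\le2\sum_x|\mu_r(p_x)|\longrightarrow0 .
$$

This proves the case $k=1$. For $k>1$, apply the same assertion to
$$
N_r(f)=\sup\{\gamma_r(T(f,f_2,\dots,f_k)):f_2,\dots,f_k\in U\}.
$$
These seminorms tend to zero at each $f\in D$ by the induction hypothesis. ∎

Call a subspace of $\mathcal B$ **tame** if it is an intersection of spaces of the form $\{b:\gamma_r(b)\to0\}$, where $(\gamma_r)$ is a sequence of WOT-lower semicontinuous seminorms dominated by the operator norm. Tame spaces are norm closed.

Both $C^*_u(X)$ and $C^*_{ql}(X)$ are tame. The seminorm $\sigma_r$ is a supremum of lower semicontinuous seminorms. For $\rho_r$, the space $V_r$ is WOT-closed and the unit ball $\mathcal B_1$ is WOT-compact, so
$$
\{\rho_r\le c\}=\bigcap_{c'>c}(V_r+c'\mathcal B_1)
$$
is WOT-closed.

**Proposition 2.3.** *If $M$ is tame and $T:D^{2k}\to M$ is bounded and multilinear, then $\Delta T\in M$.*

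*Proof.* Let $(\gamma_r)$ be one of the sequences defining $M$. The sublevel sets of $\gamma_r$ are convex and WOT-closed, so Lemma 2.1 gives $\gamma_r(\Delta T)\le\sup_{U^{2k}}\gamma_r\circ T$. The right side tends to zero by Lemma 2.2. ∎

Although $\Delta T$ depends only on the restriction of $T$ to $c_0(X)^{2k}$, the proposition needs $T$ to be defined and $M$-valued on all of $D^{2k}$.

## 3. Two homotopies

In this section $A$ is any C\*-algebra with $\mathcal K\subseteq A\subseteq\mathcal B$, not necessarily unital. We write $C^n=C^n(A,\mathcal B)$.

The first homotopy is the standard reason that $H^n(A,\mathcal B)=0$; compare [5]. Fix a unit vector $\xi_0$, and let $\theta_\xi\in\mathcal K$ be the operator $\eta\mapsto\langle\eta,\xi_0\rangle\xi$. For $n\ge1$, define $s:C^n\to C^{n-1}$ by
$$
(s\varphi)(a_1,\dots,a_{n-1})\xi=(-1)^n\varphi(a_1,\dots,a_{n-1},\theta_\xi)\xi_0 .
$$
Expanding $\partial\varphi(a_1,\dots,a_n,\theta_\xi)\xi_0$, and using $a\theta_\xi=\theta_{a\xi}$ and $\theta_\xi\xi_0=\xi$, gives
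$$
\partial s+s\partial=\mathrm{id}\quad\text{on }C^n,\ n\ge1. \tag{1}
$$

For the second homotopy, abbreviate $\bar a_j=p_{x_{j-1}}a_jp_{x_j}$. For $\varphi\in C^n$ and $0\le i\le n-1$, put
$$
\begin{aligned}
(\Pi\varphi)(a_1,\dots,a_n)&=\sum_{x_0,\dots,x_n}p_{x_0}\,\varphi(\bar a_1,\dots,\bar a_n)\,p_{x_n},\\
(h_i\varphi)(a_1,\dots,a_{n-1})&=\sum_{x_0,\dots,x_i}p_{x_0}\,\varphi(\bar a_1,\dots,\bar a_i,p_{x_i},a_{i+1},\dots,a_{n-1}).
\end{aligned}
$$
These sums exist by Lemma 2.1. The first is $\Delta$ applied to $f_0\varphi(g_0a_1f_1,\dots,g_{n-1}a_nf_n)g_n$. The second is $\Delta T$ for
$$
T(f_0,g_0,\dots,f_i,g_i)=f_0\,\varphi(g_0a_1f_1,\dots,g_{i-1}a_if_i,\ g_i,\ a_{i+1},\dots,a_{n-1}). \tag{2}
$$
In degree zero, $\Pi b=\sum_xp_xbp_x$ is the diagonal of $b$. Set $h=\sum_{i=0}^{n-1}(-1)^ih_i$ on $C^n$, so that $h=0$ on $C^0$.

**Lemma 3.1.** *The maps $s$, $\Pi$ and $h_i$ are contractive for both the norm and the completely bounded norm.*

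*Proof.* The norm estimates follow from $\|\theta_\xi\|=\|\xi\|$ and Lemma 2.1.

The $m\times m$ amplifications of $\Pi\varphi$ and $h_i\varphi$ are given by the same formulas, with the amplification $\varphi^{(m)}$ in place of $\varphi$ and $1_m\otimes p_x$ in place of $p_x$. So Lemma 2.1 applies again.

For $s$, let $\xi=(\xi_1,\dots,\xi_m)\in\ell^2(X)^m$. Let $\Theta\in M_m(A)$ have first column $(\theta_{\xi_1},\dots,\theta_{\xi_m})$ and zeros elsewhere. Then $\|\Theta\|=\|\xi\|$ and
$$
(s\varphi)^{(m)}(a_1,\dots,a_{n-1})\xi=(-1)^n\varphi^{(m)}(a_1,\dots,a_{n-1},\Theta)(\xi_0,0,\dots,0).\qquad∎
$$

**Lemma 3.2.** *On $C^n$, $n\geq 0$, we have $\partial h+h\partial=\mathrm{id}-\Pi$. Consequently $\Pi\partial=\partial\Pi$.*

*Proof.* For $a\in A$, the operator $p_xa$ has rank at most one, so $\sum_yp_xap_y=p_xa$ **in norm**. Therefore
$$
\sum_y\Lambda(p_xap_y)=\Lambda(p_xa)\quad\text{for every bounded linear }\Lambda:A\to\mathcal B. \tag{3}
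$$
This is what replaces weak continuity of the cochains.

Let $\varphi\in C^n$, $0\le i\le n$ and $0\le j\le n+1$. By definition,
$$
(h_i\partial_j\varphi)(a_1,\dots,a_n)=\sum_{x_0,\dots,x_i}p_{x_0}(\partial_j\varphi)(\bar a_1,\dots,\bar a_i,p_{x_i},a_{i+1},\dots,a_n).
$$
We verify four sets of identities.

(a) *$h_0\partial_0=\mathrm{id}$ and $h_n\partial_{n+1}=\Pi$.* These follow from $\sum_xp_x=1$ and the definitions.

(b) *$h_i\partial_j=\partial_{j-1}h_i$ for $j>i+1$.* Here $\partial_j$ only affects the unmodified arguments $a_{i+1},\dots,a_n$.

(c) *$h_i\partial_i=h_{i-1}\partial_i$ for $1\le i\le n$.* On the left, $\bar a_ip_{x_i}=\bar a_i$. By (3), the innermost sum, over $x_i$, replaces $\bar a_i$ by $p_{x_{i-1}}a_i$. Both sides therefore equal
$$
\sum_{x_0,\dots,x_{i-1}}p_{x_0}\varphi(\bar a_1,\dots,\bar a_{i-1},p_{x_{i-1}}a_i,a_{i+1},\dots,a_n).
$$

(d) *$h_i\partial_j=\partial_jh_{i-1}$ for $j<i$.* If $j=0$, pull the factor $p_{x_0}a_1$ out of the inner sums. The left side becomes
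$$
\sum_{x_0}p_{x_0}a_1(h_{i-1}\varphi)(a_2,\dots,a_n)=a_1(h_{i-1}\varphi)(a_2,\dots,a_n).
$$
If $1\le j<i$, the merged argument is $\bar a_j\bar a_{j+1}=\bar a_ja_{j+1}p_{x_{j+1}}$, so $x_j$ occurs only in $\bar a_j$. Fix $x_0,\dots,x_{j-1}$. By Lemma 2.1, the inner sum over $x_{j+1},\dots,x_i$ is a bounded linear function of $\bar a_j$. By (3), summing over $x_j$ replaces the merged argument by $p_{x_{j-1}}a_ja_{j+1}p_{x_{j+1}}$. The result is $(h_{i-1}\varphi)(a_1,\dots,a_ja_{j+1},\dots,a_n)$.

Now expand $h\partial=\sum_{i,j}(-1)^{i+j}h_i\partial_j$. By (a) and (c), the terms with $j\in\{i,i+1\}$ telescope to $\mathrm{id}-\Pi$. By (b) and (d), the other terms add up to $-\partial h$. ∎

For $n\ge1$, define
$$
\kappa_n=\Pi s+h:C^n\to C^{n-1}.
$$
By (1) and Lemma 3.2,
$$
\partial\kappa_n+\kappa_{n+1}\partial=\Pi(\partial s+s\partial)+\mathrm{id}-\Pi=\mathrm{id}. \tag{4}
$$
By Lemma 3.1, $\kappa_n$ has norm at most $n+1$ for both the norm and the completely bounded norm.

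## 4. Proof of Theorem A

It remains to show that $\kappa_n$ preserves $A$-valued cochains. We first show that $\Pi$ makes *every* cochain $A$-valued.

**Lemma 4.1.** *Let $X$ be a pseudo-metric space, let $A$ be as in Section 3, and let $\psi\in C^n(A,\mathcal B)$ with $n\ge1$.*

1. *If $a_j\in A\cap V_{r_j}$ for each $j$, then $(\Pi\psi)(a_1,\dots,a_n)\in V_{r_1+\dots+r_n}$.*
2. *If $D\subseteq A$ and the $a_j\in A$ are contractions, then*
$$
\sigma_{nr}\big((\Pi\psi)(a_1,\dots,a_n)\big)\le\|\psi\|\sum_{j=1}^n\sigma_r(a_j).
$$

*Proof.* (1) A summand $p_{x_0}\psi(\bar a_1,\dots,\bar a_n)p_{x_n}$ vanishes unless $d(x_{j-1},x_j)\le r_j$ for all $j$. So every summand lies in the WOT-closed space $V_{r_1+\dots+r_n}$.

(2) Put $\chi=\Pi\psi$. For $f\in D$ we have $fp_x=p_xf=f(x)p_x$. Comparing summands gives
$$
\begin{gathered}
f\chi(a_1,\dots)=\chi(fa_1,\dots),\qquad \chi(\dots,a_nf)=\chi(\dots,a_n)f,\\
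\chi(\dots,a_jf,a_{j+1},\dots)=\chi(\dots,a_j,fa_{j+1},\dots).
\end{gathered}
$$
Suppose that $d(x,y)>nr$ for all $x\in S$ and $y\in S'$. Let $q_0=p_S$. For $j\ge1$, let $q_j$ be the projection corresponding to $\{y:d(x,y)\le jr\text{ for some }x\in S\}$. Then
$$
\|q_{j-1}a_j(1-q_j)\|\le\sigma_r(a_j),\qquad q_np_{S'}=0.
$$
Start from $p_S\chi(a_1,\dots,a_n)=\chi(q_0a_1,a_2,\dots,a_n)$. For $j=1,\dots,n$ in turn, replace $q_{j-1}a_j$ by $q_{j-1}a_jq_j$ and move a copy of $q_j$ one place to the right. Step $j$ has error at most $\|\psi\|\sigma_r(a_j)$. The final operator is
$$
\chi(q_0a_1q_1,\dots,q_{n-1}a_nq_n)\,q_n,
$$
which vanishes when multiplied on the right by $p_{S'}$. ∎

*Proof of Theorem A.* Let $A$ be $C_u^*(X)$ or $C^*_{ql}(X)$. Then $\Pi$ maps $C^m(A,\mathcal B)$ into $C^m(A,A)$ for every $m\ge0$. For $m=0$ this holds because $D\subseteq A$. For $m\ge1$, it follows from Lemma 4.1(1) and continuity in the case of $C_u^*(X)$, and from Lemma 4.1(2) in the case of $C^*_{ql}(X)$.

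Let $\varphi\in C^n(A,A)$ and fix $a_1,\dots,a_{n-1}\in A$. Since $D\subseteq A$, formula (2) defines a bounded multilinear map $D^{2i+2}\to A$. Since $A$ is tame, Proposition 2.3 gives $(h_i\varphi)(a_1,\dots,a_{n-1})\in A$.

Thus $\kappa_n\varphi=\Pi s\varphi+h\varphi$ is $A$-valued. The theorem follows from (4) and the estimates after it. ∎

**Remark.** The same proof gives $H^n(A,M)=H^n_{cb}(A,M)=0$ for $n\ge1$ and every tame $A$-bimodule $M$ with $A\subseteq M\subseteq\mathcal B$. For example, $H^n(C_u^*(X),C_{ql}^*(X))=0$. The condition $A\subseteq M$ cannot be dropped, since $H^1(C_u^*(\mathbb Z),\mathcal K)\neq0$ by [11].

## 5. Roe algebras: proof of Theorem B

Let $Z$ be a metric space with finite balls. Give $X=Z\times\mathbb N$ the pseudo-metric pulled back from $Z$. Choose finite sets $Z_1\subseteq Z_2\subseteq\cdots$ with union $Z$, and put $e_k=p_{Z_k\times\mathbb N}$.

The Roe algebra $J=C^*(Z)$ is the norm closure of the set of $b\in\bigcup_rV_r$ such that $e_kb$ and $be_k$ are compact for all $k$. It is an ideal in $C_u^*(X)$ and contains $\mathcal K$. It does not contain $D$, so the proof of Theorem A does not apply directly.

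Call $S\subseteq X$ **thin** if it meets every fibre $\{z\}\times\mathbb N$ in a finite set. The thin sets are directed by inclusion, and $p_S\in J$ for thin $S$.

If $e_kb$ is compact for every $k$, then $\|b-p_Sb\|\to0$ along the thin sets. To see this, enumerate the fibres and choose a finite subset of the $j$-th fibre that makes the error there at most $2^{-j}\varepsilon$. It follows that $(p_S)$ is an approximate unit for $J$, and that
$$
J=\{b\in C_u^*(X):e_kb\in\mathcal K\text{ for all }k\}.
$$
Now $e_kb$ is compact exactly when $\|p_{Z_k\times\{r,r+1,\dots\}}b\|\to0$ as $r\to\infty$. Hence **$J$ is tame**.

Fix a cocycle $\varphi\in C^n(J,J)$, $n\ge1$, and put $\beta=\kappa_n\varphi\in C^{n-1}(J,\mathcal B)$. By (4), $\partial\beta=\varphi$.

### 5.1. A one-sided statement, and degree one

We claim that
$$
a_0\,\beta(a_1,\dots,a_{n-1})\in J\qquad\text{for all }a_0,\dots,a_{n-1}\in J. \tag{5}
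$$
By approximation, it suffices to show that $q\beta(a_1,\dots,a_{n-1})\in J$ when $q=p_S$ with $S$ thin and $a_j=qa_jq$ for all $j$.

The cochain $\Pi s\varphi$ takes values in $C_u^*(X)$, by Lemma 4.1(1) and continuity (for $n=1$ it is a diagonal operator). So $q\,\Pi s\varphi$ is $J$-valued.

In the sum defining $q(h_i\varphi)(a_1,\dots,a_{n-1})$, only indices $x_i\in S$ contribute. This operator is therefore $\Delta T$, where
$$
T(f_0,g_0,\dots,f_i,g_i)=qf_0\,\varphi(g_0a_1f_1,\dots,g_{i-1}a_if_i,\ qg_i,\ a_{i+1},\dots,a_{n-1}).
$$
This map is defined and $J$-valued on all of $D^{2i+2}$. Proposition 2.3 now proves (5).

If $n=1$, then $\varphi(a)=a\beta-\beta a$ and $J\beta\subseteq J$. Hence also $\beta J\subseteq J$, so $\beta$ is a multiplier. Derivations of C\*-algebras are automatically bounded, so this proves the assertion about derivations.

### 5.2. Degree two

The relevance of quasi-multipliers here is suggested by Brown's work [3].

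**Lemma 5.1.** *If $w\in\mathcal B$ and $JwJ\subseteq J$, then $w=w_L+w_R$ with $w_LJ\subseteq J$ and $Jw_R\subseteq J$.*

*Proof.* We first show that
$$
\inf_k\rho_k\big((1-e_k)w(1-e_k)\big)=0.
$$
Otherwise, lower semicontinuity gives $\varepsilon>0$ and finite sets $F_k\subseteq X\setminus(Z_k\times\mathbb N)$ with $\rho_k(p_{F_k}wp_{F_k})>\varepsilon$ for all $k$. The set $S=\bigcup_kF_k$ is thin. Compression by a diagonal projection does not increase $\rho_k$, so $\rho_k(p_Swp_S)>\varepsilon$ for all $k$. This contradicts $p_Swp_S\in J$.

We can therefore choose $k$ and $v\in V_k$ such that $w'=(1-e_k)w(1-e_k)-v$ has norm at most $\|w\|/2$. Write
$$
w=\big[(1-e_k)we_k+v\big]+e_kw+w'.
$$
Both $e_kJ$ and $Je_k$ lie in $\mathcal K$. So the first summand multiplies $J$ into $J$ from the left, and the second does so from the right. Both have norm at most $2\|w\|$, and $Jw'J\subseteq J$. Repeat with $w'$ in place of $w$, and sum the two resulting norm convergent series. ∎

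Let $n=2$. From (5) and $\partial\beta=\varphi$ we get
$$
\beta(ab)-\beta(a)b\in J\qquad(a,b\in J). \tag{6}
$$
Put $w=\sum_x\beta(p_x)p_x$, which exists by Lemma 2.1. Let $q=p_S$ with $S$ thin. By (6), the map
$$
(f,g)\mapsto\big(\beta(qf)-\beta(q)qf\big)g
$$
sends $D^2$ into $J$. Proposition 2.3 gives $wq-\beta(q)q\in J$.

Together with (6), this shows that $\beta(a)-wa\in J$ whenever $a\in qJ$, and hence for all $a\in J$ by density. By (5), $JwJ\subseteq J$. Decompose $w$ as in Lemma 5.1. Then
$$
(\beta+\partial w_R)(a)=(\beta(a)-wa)+w_La+aw_R\in J.
$$
So $\beta+\partial w_R$ is a bounded $J$-valued primitive of $\varphi$.

### 5.3. Degrees at least three

For a unital algebra one could now insert $1$ as the first argument of $\beta$. The next lemma provides a substitute.

**Lemma 5.2.** *There is a bounded linear operation $\Gamma$, taking bounded bilinear maps $T:J\times J\to\mathcal B$ to bounded linear maps $\Gamma T:J\to\mathcal B$, with these properties.*

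1. *If $T(u,v)=L(uv)$ with $L$ bounded and linear, then $\Gamma T=L$.*
2. *If $T'(u,v)=T(u,vb)$ with $b\in J$, then $(\Gamma T')(a)=(\Gamma T)(ab)$.*
3. *$\Gamma$ commutes with left and right multiplication of values by fixed operators.*
4. *If $T$ is $J$-valued, then so is $\Gamma T$.*

*Proof.* For a bounded linear map $L:J\to\mathcal B$ and a thin set $S$, put
$$
\nu(S)=L(p_S)-\sum_{x\in S}L(p_x).
$$
The sum is $\Delta$ applied to the map $(f,g)\mapsto L(p_Sfg)$ on $D^2$. Hence $\|\nu(S)\|\le2\|L\|$, and $\nu(S)\in J$ if $L$ is $J$-valued. The set function $\nu$ is finitely additive and vanishes on finite sets.

We claim that $\nu$ is eventually constant on the directed set of thin sets. For $x,y\in X$ and $k\geq1$, there is a thin set such that every thin $S$ disjoint from it satisfies $|\nu(S)_{xy}|\le1/k$. Otherwise there would be infinitely many disjoint thin sets with $|\nu(S)_{xy}|>1/k$, contradicting boundedness and finite additivity.

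Since $X$ is countable, we can list the sets so obtained as $S_1,S_2,\dots$. The set
$$
S_\infty=\bigcup_j\big(S_j\setminus(Z_j\times\mathbb N)\big)
$$
is thin and contains each $S_j$ up to a finite set. Thus $\nu$ vanishes on all thin sets disjoint from $S_\infty$, which proves the claim.

Let $\tau(L)$ be the eventual value of $\nu$. It is linear in $L$ and has norm at most $2\|L\|$. Define
$$
(\Gamma T)(a)=\sum_xT(p_x,p_xa)+\tau\big(T(\cdot,a)\big).
$$
By Lemma 2.1, $\|\Gamma T\|\le3\|T\|$. Properties 2 and 3 are immediate.

For property 1, the first term is the bounded linear map $L_0(a)=\sum_xL(p_xa)$. The second is
$$
\lim_S\big(L(p_Sa)-L_0(p_Sa)\big)=L(a)-L_0(a).
$$

For property 4, we have already seen that the second term lies in $J$. For the first term, we may assume by continuity that $a=p_Sa$ with $S$ thin. It is then $\Delta$ applied to the map $(f,g)\mapsto T(p_Sf,ga)$ from $D^2$ to $J$, and Proposition 2.3 applies. ∎

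For $\chi\in C^m(J,\mathcal B)$ with $m\ge2$, define $G\chi\in C^{m-1}(J,\mathcal B)$ by
$$
(G\chi)(a_1,\dots,a_{m-1})=\Gamma\big(\chi(\cdot,\cdot,a_2,\dots,a_{m-1})\big)(a_1).
$$
Property 1 gives $G\partial_1\chi=\chi$. Properties 2 and 3 give $G\partial_j\chi=\partial_{j-1}G\chi$ for $2\le j\le m+1$. Taking the alternating sum,
$$
\chi+\partial G\chi=G\partial_0\chi+\partial_0G\chi-G\partial\chi .
$$

Let $n\ge3$ and take $\chi=\beta$. The cochain $\partial\beta=\varphi$ is $J$-valued, and so is $\partial_0\beta$ by (5). By property 4, $G\partial\beta$ and $G\partial_0\beta$ are $J$-valued. By (5) and properties 3 and 4, so is $\partial_0G\beta$. Thus $\beta+\partial G\beta$ is a bounded $J$-valued primitive of $\varphi$. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

We use two published results.

* **Kadison [8, Theorem 4].** Every derivation of a C\*-algebra $A\subseteq\mathcal B(H)$ has the form $\delta(a)=aw-wa$ for some $w\in\mathcal B(H)$.
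* **Paving [12, Theorem 6.1].** For each $\varepsilon>0$ there is $k$ such that every finite self-adjoint matrix $b$ with zero diagonal admits diagonal projections $q_1,\dots,q_k$ with sum $1$ and $\|q_ibq_i\|\le\varepsilon\|b\|$ for all $i$.

By compactness of $\{1,\dots,k\}^X$, paving holds on $\ell^2(X)$ for any set $X$. It extends to non-self-adjoint operators by taking a common refinement of pavings of the real and imaginary parts.

Let $D\subseteq A\subseteq\mathcal B$, and let $\delta(a)=aw-wa$ be a derivation of $A$. Let $w_0\in D$ be the diagonal of $w$. Given $\varepsilon>0$, choose diagonal projections $q_1,\dots,q_k$ with sum $1$ and $\|q_i(w-w_0)q_i\|\le\varepsilon$. For $i\ne j$ we have $q_iwq_j=\delta(q_i)q_j\in A$. Moreover,
$$
\Big\|w-w_0-\sum_{i\ne j}q_iwq_j\Big\|=\max_i\|q_i(w-w_0)q_i\|\le\varepsilon .
$$
So $w$ is within $\varepsilon$ of $A$ for every $\varepsilon>0$, and hence $w\in A$. ∎

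## 7. Rigidity of the multiplication

Johnson [6] and Raeburn and Taylor [16] showed that vanishing of $H^2$ and $H^3$ makes the multiplication of a Banach algebra rigid. With the bounds in Theorem A, their iteration gives universal constants.

**Corollary D.** *Let $A$ be as in Theorem A. Let $m$ be an associative bilinear product on $A$ with $\|m(a,b)-ab\|\le\varepsilon\|a\|\|b\|$ for all $a,b$, where $\varepsilon\le1/50$. Then there is an invertible linear map $W:A\to A$ with*
$$
W(m(a,b))=W(a)W(b),\qquad\|W-\mathrm{id}\|\le7\varepsilon .
$$

*Proof.* Put $\varphi(a,b)=m(a,b)-ab$. Associativity gives
$$
\partial\varphi(a,b,c)=\varphi(\varphi(a,b),c)-\varphi(a,\varphi(b,c)),
$$
so $\|\partial\varphi\|\le2\varepsilon^2$. Let $\psi=\kappa_2\varphi$. Then $\|\psi\|\le3\varepsilon$ and $\|\varphi-\partial\psi\|=\|\kappa_3\partial\varphi\|\le8\varepsilon^2$. For $W_0=\mathrm{id}+\psi$,
$$
W_0(m(a,b))-W_0(a)W_0(b)=(\varphi-\partial\psi)(a,b)+\psi(\varphi(a,b))-\psi(a)\psi(b).
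$$
This bilinear map has norm at most $20\varepsilon^2$. So the associative product $m_1(a,b)=W_0m(W_0^{-1}a,W_0^{-1}b)$ differs from the original product of $A$ by at most $20\varepsilon^2/(1-3\varepsilon)^2\le\varepsilon/2$.

Iterating gives maps $W_k$ with $\|W_k-\mathrm{id}\|\le3\varepsilon2^{-k}$, and products $m_k$ converging to the original product. The compositions $W_k\cdots W_0$ converge in norm to a map $W$ satisfying the required identity, and $\|W-\mathrm{id}\|\le e^{6\varepsilon}-1\le7\varepsilon<1$. ∎
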